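# Near-Optimal and Stable Online Traveling Salesman Tours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the metric traveling salesman problem when points arrive one at a time and the tour should change little after each arrival. The best competitive ratio known with constant amortized recourse was $2+\epsilon$. We give a deterministic algorithm with ratio $1+\epsilon$ and constant amortized recourse. In polynomial time, it matches any offline approximation ratio up to $\epsilon$. We also prove that every constant ratio below 2 requires polynomial recourse, even in the plane, if the recourse bound is worst-case or if points can be deleted.

## 1 Introduction

The traveling salesman problem (TSP) is a basic problem of combinatorial optimization, with uses in routing, scheduling and manufacturing. In a metric space, doubling a minimum spanning tree gives a 2-approximation. Christofides' algorithm gives $3/2$ [4], and a slightly better ratio is now known [9]. Euclidean instances of fixed dimension admit an approximation scheme [1].

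In many applications the set of points grows over time, and replacing a tour that is already in use is expensive. Megow, Skutella, Verschae and Wiese [12] showed that a constant amortized number of edge changes per arrival suffices to keep a spanning tree within $1+\epsilon$ of optimal. For tours they obtained $2+\epsilon$, by doubling the tree. This left open whether tours can be kept as close to optimal as trees. We show that they can.

**Problem definition.** Distinct points $x_1,x_2,\dots$ of a metric space arrive online, each revealing its distances $d(\cdot,\cdot)$ to the earlier ones. After arrival $t$ we must output a tour, that is, a cyclic order of $S_t=\{x_1,\dots,x_t\}$. We write $c(G)$ for the total length of a graph $G$, and $\mathrm{tsp}(S)$ for the length of a shortest tour of $S$.

An algorithm is *$\alpha$-competitive* if its tour has length at most $\alpha\cdot\mathrm{tsp}(S_t)$ for all $t$. Adding or removing a tour edge costs one unit of *recourse*. The *amortized* recourse is $r$ if any $n$ updates, starting from the empty set, cost at most $rn$ in total.

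**Theorem 1.** *Let $\mathcal A$ be a deterministic $\rho$-approximation algorithm for metric TSP, with $1\le\rho\le2$, and let $\epsilon\in(0,1]$. There is a deterministic $(\rho+\epsilon)$-competitive online algorithm with amortized recourse $O(\epsilon^{-3}\log^2(2/\epsilon))$. It runs in polynomial time, apart from calls to $\mathcal A$ on subsets of the input.*

An exact solver gives ratio $1+\epsilon$ in every metric. In polynomial time we get $3/2+\epsilon$ from [4], a ratio below $3/2$ from [9], and $1+\epsilon$ in fixed-dimensional Euclidean space from [1]. To our knowledge, no ratio below 2 was known with constant recourse, even with unlimited computation.

Theorem 1 is amortized and allows only insertions. Both restrictions are necessary.

**Theorem 2.** *Fix $\epsilon\in(0,1]$. For infinitely many $n$, every $(2-\epsilon)$-competitive algorithm for at most $n$ simultaneously present points in the Euclidean plane has*

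*(a) worst-case recourse $\Omega_\epsilon(n^{\epsilon/15})$ under insertions only, and*

*(b) amortized recourse $\Omega_\epsilon(n^{\epsilon/15})$ under insertions and deletions.*

*This also holds for randomized algorithms whose guarantees hold in expectation against an oblivious adversary.*

**Our Technique.** Our algorithm resembles the scheme that Bhattacharya, Lattanzi and Parotsidis [2] used for dynamic facility location, which in turn builds on [6]. They relax a greedy algorithm into invariants with slack, and call a solution *nice* when the invariants hold. They repair it only when an invariant fails, and they pay for repairs with tokens attached to geometric levels.

We relax the greedy insertion of a point into a tour in the same spirit. Our repairs, however, are global. The main new step is to show that each level sees only constantly many of them. The reason is a rigidity property: while the optimal Steiner tree barely grows, new points lie close to a fixed system of almost straight, well separated paths. Once these paths have been sampled densely, *every* short tour follows most of their length, and so it can absorb further points cheaply.

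**Related Works.**

*Network design with recourse.* The model goes back to Imase and Waxman [8]. After [12], Gu, Gupta and Kumar [5] obtained a constant-competitive tree with one swap per arrival. They also sharpened the amortized bound, and we use that result. Steiner trees with deletions were studied in [7, 10], and Steiner forests in [11].

*Tours and matchings.* Insertion heuristics were analyzed in [13]. The closest work to ours is [12], which shows how to shortcut a changing tree into a slowly changing tour. Our compatible orders are a version of that idea. Maintaining the matching of Christofides' algorithm as a black box would not give Theorem 1, since online perfect matching admits no constant ratio with constant recourse [3]. Theorem 2 is in the spirit of that lower bound.

## 2 Our Online Algorithm

Section 2.1 gives the intuition. Sections 2.2 and 2.3 define the algorithm, and Section 2.4 analyzes it.

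Let $\mathrm{mst}(S)$ be the length of a minimum spanning tree of $S$. Let $\mathrm{st}(S)$ be the length of a shortest tree that contains $S$ and may use any point of the input sequence, including future ones. Only the analysis uses $\mathrm{st}$. Both $\mathrm{st}$ and $\mathrm{tsp}$ are monotone in $S$, and
$$\mathrm{st}(S)\le \mathrm{mst}(S)\le \mathrm{tsp}(S)\le 2\,\mathrm{st}(S).\tag{1}$$

### 2.1 An Informal Overview of Our Algorithm

A first attempt inserts each point next to its nearest neighbor, and calls $\mathcal A$ whenever the nearest-neighbor distances add up to an $\epsilon$ fraction of the optimum. These distances can sum to $\Theta(\log n)$ times the optimum, as when an interval is repeatedly bisected. So this rule rebuilds too often.

We instead let each edge of the last computed tour be subdivided by new points, provided the resulting path keeps moving almost straight away from its start. Such a path stays short no matter how often it is subdivided. A point that fits no path is *blocked*. Blocked points are attached by a forest, for which we pay twice. We rebuild only when this forest becomes heavy. A rebuild leaves alone the points that arrived when the optimum was much smaller.

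### 2.2 Nice tours

Put $k=\lceil 5000/\epsilon\rceil$ and $\gamma=1/k$, and let $S$ be the current point set. We keep a *base* $B\subseteq S$ and an oriented *base tour* $H$ of $B$.

**Invariant 1.** $c(H)\le(\rho+16\gamma)\,\mathrm{tsp}(B)$.

Each edge $e=(u,v)$ of $H$ has a *spine*, which is a path from $u$ to $v$. Its inner points belong to $S\setminus B$ and lie on no other spine. Points on spines, including the base points, are *anchors*. All other points are *blocked*. Write $h_e(y)=d(u,y)$.

**Invariant 2.** *On the spine of each base edge $e$:*

*(a) if $q$ directly follows $p$, then $d(p,q)\le(1+\gamma)(h_e(q)-h_e(p))$;*

*(b) each inner point $p$ satisfies $3\gamma\, d(e)\le h_e(p)\le(1-3\gamma)\,d(e)$.*

We also keep a spanning tree $M$ of $S$. A *swap* replaces an edge $e$ of $M$ by a pair $f$ with $d(e)\ge2d(f)$, so that the result is again a spanning tree.

**Invariant 3.** *$M$ admits no swap.*

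Merge all anchors of $M$ into one vertex, and let $F$ be the minimum spanning tree of the resulting multigraph. Ties are broken by a fixed order on pairs. Viewed on $S$, the graph $F$ is a forest with exactly one anchor in each tree.

**Invariant 4.** $c(F)\le700\gamma\, c(H)$.

A cyclic order of the vertices of a tree is *compatible* if, for every tree edge, each of its two sides is contiguous in the order.

**Definition 1.** Suppose that Invariants 1–4 hold and that each tree of $F$ has a compatible order. Follow the spines around $H$. At each anchor, list its tree in the compatible order, starting from the anchor. The result is a *nice tour*.

**Theorem 3.** *A nice tour has length at most $(\rho+\epsilon)\,\mathrm{tsp}(S)$.*

The proof is in Appendix A.

### 2.3 Description of Our Online Algorithm

For $t\ge2$, the *level* of time $t$, and of the point $x_t$, is
$$\ell_t=\Big\lfloor\log_2\max_{i\le t}\mathrm{mst}(S_i)\Big\rfloor .$$
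Levels never decrease. The point $x_1$ has no level. Put $\kappa=\lceil\log_2k\rceil$. At time 2 we let $M$ be the edge $x_1x_2$ and call Rebuild.

**Handling the arrival of a later point $x$:**

1. If $x$ can be placed between two consecutive points of some spine so that Invariant 2 still holds, place it at any such position. Otherwise $x$ is blocked.
2. Join $x$ in $M$ to its nearest earlier point. Perform swaps until none is possible.
3. Recompute $F$ and call Fix-Orders.
4. If Invariant 4 fails, call Rebuild.

We then output the tour of Definition 1.

**The subroutine Fix-Orders:** For each edge that left $F$, split the cyclic order of its tree into the two sides of that edge. Then, for each edge $uv$ that entered $F$, read the order of $v$'s tree starting from $v$, and insert it directly after $u$.

**The subroutine Rebuild:** At time $t$, each nonempty level $j\le\ell_t-\kappa$ is *frozen*, together with its points. When a level is frozen for the first time, run $\mathcal A$ on its points together with $x_1$, and store the resulting tour for good. The other points of $S_t\setminus\{x_1\}$ are *active*. Run $\mathcal A$ on them together with $x_1$.

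The new base tour lists $x_1$, then the frozen levels in increasing order, then the active points. Each group appears in the order in which its own tour visits it after $x_1$. We set $B=S_t$. Every spine is now a single edge, and $F$ has no edges.

### 2.4 Analysis of Our Online Algorithm

The competitive ratio follows from Theorem 3 and the next theorem, which is proved in Appendix B.

**Theorem 4.** *The output is a nice tour at every time $t\ge2$.*

It remains to bound the recourse. We use the following result of Gu, Gupta and Kumar [5, Theorem 1.2]: if each arriving point is joined to its nearest predecessor, and swaps are performed whenever possible, then $n$ arrivals cause at most $2n$ swaps.

**Lemma 1.** *Among the first $n$ arrivals, those that do not call Rebuild have total recourse $O(n)$.*

*Proof.* Let $\varphi$ map each point to its successor in the order of its tree. Let $\pi$ map each anchor to the next anchor along the spines, and fix all blocked points. The successor map of the tour is $\pi\circ\varphi$. If $\pi$ and $\varphi$ change in $j$ values altogether, their composition changes in at most $j$ values.

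An arrival changes at most two values of $\pi$. In the multigraph that defines $F$, an arrival adds one edge, and a swap adds one edge and removes one. Each such addition or removal changes at most two edges of $F$. Each changed edge of $F$ changes two values of $\varphi$. There are at most $2n$ swaps, so the lemma follows. ∎

**Epoch:** An *epoch* consists of the arrivals after one rebuild, up to and including the arrival that causes the next. Our main lemma says that epochs are few. Its proof is in Appendix C.

**Lemma 2.** *For every level, at most $N=O(k^3\log k)$ rebuilds occur at times of that level.*

**Tokens:** A point of level $j$ receives $N$ tokens for each of the levels $j,\dots,j+\kappa-1$, and one extra token.

Consider a rebuild. Let $U$ be the set of current points, other than $x_1$, that were not frozen by an earlier rebuild. Deleting $U$ from the previous output and from the new output leaves the same cyclic order. Deleting one point changes at most three edges, so this arrival has recourse at most $6|U|$. Each point of $U$ pays one token.

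A point uses its extra token at the first rebuild in which it takes part. Any later payment directly follows a rebuild at which the point was active. That earlier rebuild has one of the levels $j,\dots,j+\kappa-1$, so by Lemma 2 the point never runs out of tokens. Together with Lemma 1, this gives the following.

**Theorem 5.** *The total recourse over $n$ arrivals is $O(n\kappa N)=O(nk^3\log^2k)$.*

### 2.5 Implementation of our algorithm in polynomial time

At time $t$, step 1 tests at most $t$ positions. Step 2 makes at most $2t$ swaps, each found by trying all pairs. The forest $F$ and the level $\ell_t$ are minimum spanning tree computations. A rebuild calls $\mathcal A$ at most $t$ times. This completes the proof of Theorem 1.

## 3 Lower Bounds

We now prove Theorem 2. Let $K=\lceil14/\epsilon\rceil$ and $a=20K^2$, and let $Q$ be any positive multiple of $a^5$. For $0\le i\le K$, put $N_i=Q^{K+1-i}$ and $w_i=1/N_i$.

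**The instance.** For $1\le i\le K$, a *batch of type $i$* is the following random set. Divide $[0,1]$ into $N_i$ *slots* of length $w_i$, and select each slot independently with probability $1/2$. Divide each selected slot into $a^2$ equal pieces. Above the midpoint of each piece, put a point at height $w_i/a$. A union of one batch of each type has at most $n=2a^2Q^K$ points.

**The optimum.** Take the segment $[0,1]\times\{0\}$. For each selected slot, add a rectangular arch that joins the two ends of the slot and passes through its points. A type-$i$ arch has length $(1+2/a)w_i$. All vertices of odd degree lie on the segment, and pairing them consecutively costs at most 1. Shortcutting an Euler tour shows that a union $P$ of one batch of each type satisfies
$$\mathbb E\,\mathrm{tsp}(P)\le 2+\frac K2\Big(1+\frac2a\Big)\le \frac K2+3.\tag{2}$$

This tour corrects the parities of all scales at once. A tour that changes slowly must pay at each scale separately, as the next lemma shows. Its proof is in Appendix D.

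**Lemma 3.** *Let $P_i$ be a batch of type $i$ for each $i$, and let $T$ be a random tour of $\bigcup_iP_i$. Suppose that for each $i$ there is a random tour $T_i$, independent of $P_i$, with $\mathbb E|T\triangle T_i|\le QN_i/a^4$. Then $\mathbb E\,c(T)\ge K-1$.*

*Proof of Theorem 2.* Suppose that the recourse is $r\le Q/(2Ka^6)$.

For (a), insert independent batches of types $1,\dots,K$ in this order. Let $T$ be the final tour, and let $T_i$ be the (possibly empty) tour just before batch $i$. At most $2a^2N_i$ insertions separate the two, so $\mathbb E|T\triangle T_i|\le2a^2N_ir$.

For (b), define Run$(i)$ as follows. It inserts a fresh batch of type $i$, calls Run$(i+1)$ exactly $Q$ times if $i<K$, and then deletes its batch. Execute Run$(1)$. There are $Q^{i-1}$ calls of type $i$, so there are at most $2Ka^2Q^K$ updates.

Choose a call of type $K$ uniformly at random, and let $T$ be the tour after its insertions. Let $T_i$ be the tour just before the enclosing call of type $i$. The calls of type $i$ are disjoint in time and equally likely to be the enclosing one. Hence
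$$\mathbb E|T\triangle T_i|\le 2Ka^2Q^Kr/Q^{i-1}=2Ka^2N_ir.$$

In both cases Lemma 3 applies, and $\mathbb E\,c(T)\ge K-1>(2-\epsilon)(K/2+3)$. By (2), the algorithm is not $(2-\epsilon)$-competitive. A $(2-\epsilon)$-competitive algorithm therefore has $r>Q/(2Ka^6)=\Omega_\epsilon(n^{1/K})$, and $K\le15/\epsilon$. ∎

## References

[1] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM*, 1998.

[2] S. Bhattacharya, S. Lattanzi, N. Parotsidis. Efficient and stable fully dynamic facility location. *NeurIPS*, 2022.

[3] S. Bhore, A. Filtser, C. D. Tóth. Online duet between metric embeddings and minimum-weight perfect matchings. *SODA*, 2024.

[4] N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.

[5] A. Gu, A. Gupta, A. Kumar. The power of deferral: maintaining a constant-competitive Steiner tree online. *STOC*, 2013. arXiv:1307.3757.

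[6] A. Gupta, R. Krishnaswamy, A. Kumar, D. Panigrahi. Online and dynamic algorithms for set cover. *STOC*, 2017.

[7] A. Gupta, A. Kumar. Online Steiner tree with deletions. *SODA*, 2014.

[8] M. Imase, B. M. Waxman. Dynamic Steiner tree problem. *SIAM J. Discrete Math.*, 1991.

[9] A. R. Karlin, N. Klein, S. Oveis Gharan. A deterministic better-than-3/2 approximation algorithm for metric TSP. *IPCO*, 2023.

[10] J. Łącki, J. Oćwieja, M. Pilipczuk, P. Sankowski, A. Zych. The power of dynamic distance oracles: efficient dynamic algorithms for the Steiner tree. *STOC*, 2015.

[11] Y. Long, S. Mahabadi, S. Sarkar, J. Tarnawski. Online Steiner forest with recourse. *ICALP*, 2026.

[12] N. Megow, M. Skutella, J. Verschae, A. Wiese. The power of recourse for online MST and TSP. *SIAM J. Comput.* 45(3):859–880, 2016.

[13] D. J. Rosenkrantz, R. E. Stearns, P. M. Lewis. An analysis of several heuristics for the traveling salesman problem. *SIAM J. Comput.*, 1977.

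## A Proof of Theorem 3

Summing Invariant 2(a) along the spine of $e$ bounds its length by $(1+\gamma)d(e)$. A compatible order crosses the cut of each tree edge exactly twice, so its length is at most twice that of the tree. The nice tour is obtained by shortcutting the spines and these cycles. Its length is therefore at most
$$(1+\gamma)c(H)+2c(F)\le(1+1401\gamma)(\rho+16\gamma)\,\mathrm{tsp}(S)\le(\rho+\epsilon)\,\mathrm{tsp}(S).\qquad∎$$

## B Proof of Theorem 4

Invariants 2–4 hold by construction.

Splitting a compatible order clearly gives compatible orders. When an edge $uv$ is added, the tree of $v$ forms a block directly after $u$, and the tree of $u$ forms a block directly before $v$. So both sides of every edge are contiguous.

For Invariant 1, consider a rebuild at time $t$. The points of a frozen level $j$, together with $x_1$, lie in a set $S_i$ with $\mathrm{mst}(S_i)<2^{j+1}$. By (1) and $\rho\le2$, their stored tour has length less than $2^{j+3}$. The base tour shortcuts the stored tours and the tour of the active points at $x_1$. Since $2^{\ell_t}\le\mathrm{tsp}(S_t)$,
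$$c(H)\le\rho\,\mathrm{tsp}(S_t)+2^{\ell_t-\kappa+4}\le(\rho+16\gamma)\,\mathrm{tsp}(S_t).\qquad∎$$

## C Proof of Lemma 2

A *window* is a range of times $[t,t']$ with $t\ge2$ and $\mathrm{st}(S_t)\ge(1-\gamma^2)\,\mathrm{st}(S_{t'})$. By (1), $\mathrm{st}$ stays in $[2^{j-1},2^{j+1})$ during level $j$. So the times of one level split into $O(k^2)$ windows, and it suffices to prove the following.

**Lemma 4.** *A window contains $O(k\log k)$ rebuilds.*

We first show that $F$ competes with any way of attaching the blocked points.

**Claim 1.** *Suppose that Invariant 3 holds. Let $G$ be a graph on input points, future ones allowed, that connects every blocked point to an anchor. Then $c(F)\le4c(G)$.*

*Proof.* Doubling and shortcutting each component of $G$ gives a graph $G'$ on the current points with the same property and $c(G')\le2c(G)$. For a graph $Y$ on the current points, let $m_Y(r)$ count the anchor-free components formed by its edges shorter than $r$.

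Kruskal's algorithm gives $c(F)=\int_0^\infty m_M(r)\,dr$. The graph $G'$ has at least $m_{G'}(r)$ edges of length at least $r$, so $c(G')\ge\int_0^\infty m_{G'}(r)\,dr$. By Invariant 3, two points at distance less than $r$ are connected in $M$ by edges shorter than $2r$. Hence $m_M(2r)\le m_{G'}(r)$, and $c(F)\le2c(G')$. ∎

We also use the covering argument behind the Hardy–Littlewood maximal inequality.

**Observation 1.** *A finite family of closed intervals on a line has a subfamily with the same union that covers no point more than twice. Hence, if $\mu$ is a measure and every member $J$ satisfies $\mu(J)\ge\theta|J|$, then the union has length at most $2/\theta$ times the total mass of $\mu$.*

Indeed, any minimal subfamily with the same union has this property.

### C.1 The geometry of a window

Fix a window $[t,t']$, and put $A=S_t$ and $A'=S_{t'}$. Let $Z$ be a tree attaining $\mathrm{st}(A')$, and put $\Lambda=c(Z)$. Then
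$$\mathrm{st}(A)\ge\Lambda-\gamma^2\Lambda.\tag{3}$$

The *trunk* is the smallest subtree of $Z$ that contains $A$. The other edges of $Z$ are *twigs*. By (3), their total length is at most $\gamma^2\Lambda$. The *foot* $\hat y$ of a point $y\in A'$ is the trunk vertex closest to $y$ in $Z$.

A *segment* is a maximal path of the trunk whose inner vertices lie outside $A$ and have degree two in the trunk. We regard each trunk edge as a line interval of its length. Thus a segment $\sigma$ is an interval of length $|\sigma|$. We write $|z-z'|$ for distance along the trunk.

**Noise.** Orient a segment and fix any input point $o$. Let $J=[z,z']$ be an interval between inner vertices $z\le z'$ of the segment. Let $\mathrm{tw}(J)$ be the total length of the twigs that hang from $J$. Define
$$\nu_o(J)=|J|-\big(d(o,z')-d(o,z)\big)+\mathrm{tw}(J).$$
By the triangle inequality, this is a sum of nonnegative contributions of the edges and vertices of $J$. So $\nu_o$ is a measure. If $y,y'\in A'$ have feet $z$ and $z'$, then
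$$d(y,y')\le|J|+\nu_o(J)\quad\text{and}\quad d(o,y')-d(o,y)\ge|J|-\nu_o(J).\tag{4}$$

On each segment, fix one orientation and let the *noise* $\nu$ be $\nu_o$ with $o$ the first endpoint of the segment. Then (4) gives
$$\big|\,d(y,y')-|J|\,\big|\le\nu(J).\tag{5}$$

Delete the twigs, and replace each segment by the direct edge between its endpoints. This leaves a tree containing $A$ and saves at least the total noise. By (3), the total noise is at most $\gamma^2\Lambda$. Call $J$ *noisy* if $\nu(J)\ge\gamma|J|$. By Observation 1, the union of all noisy intervals has length at most $2\gamma\Lambda$.

**Cells.** Divide each segment $\sigma$ into $k^2$ *cells* of equal length. Assign each shared boundary point to one of its cells, so that the cells partition the trunk. Put $R_\sigma=\gamma|\sigma|$, which is the length of $k$ cells. A cell of $\sigma$ has one of three kinds.

- It is an *end cell* if it is among the first $k+1$ or the last $k+1$ cells.
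- Otherwise it is *exposed* if there are $x,y\in A'$ with $\hat x$ in the cell, $|\hat x-\hat y|\ge R_\sigma$ and $d(x,y)<R_\sigma/2$.
- Otherwise it is *safe*.

End cells and exposed cells are *unsafe*.

**Claim 2.** *The unsafe cells have total length at most $3\gamma\Lambda$.*

*Proof.* The end cells have total length at most $(2\gamma+2\gamma^2)\Lambda$. Since $k\ge38$, it suffices to bound the exposed cells by $36\gamma^2\Lambda$.

For each exposed cell choose a witness $(x,y)$, and take the closed interval of radius $R_\sigma$ around $\hat x$. It lies in the interior of $\sigma$. Choose a maximal disjoint family $J_1,J_2,\dots$ of these intervals, with radii $R_i$ and witnesses $(x_i,y_i)$. Intervals on one segment have equal radii, so every exposed cell lies within distance $3R_i$ of some $\hat x_i$, on the same segment. The exposed cells thus have total length at most $6\sum_iR_i$.

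Draw an arc $i\to j$ if $j\ne i$ and $\hat y_i\in J_j$. All outdegrees are at most one, so the underlying graph is 3-colorable. Choose a color class $\mathcal I$ with $\sum_{i\in\mathcal I}R_i\ge\frac13\sum_iR_i$.

Starting from the trunk, process the indices $i\in\mathcal I$ one at a time, keeping a tree. When $i$ is processed, $J_i$ is intact and has no link attached. The point $\hat y_i$ is still present and lies outside the interior of $J_i$. So the tree path from $\hat x_i$ to $\hat y_i$ contains one half of $J_i$. Delete the interior of that half, and add a link between $\hat x_i$ and $\hat y_i$. The result is again a tree containing $A$.

Finally, realize each link by twigs and the edge $x_iy_i$, and discard partially deleted edges. This connects $A$ at cost at most $\Lambda-\sum_{i\in\mathcal I}R_i/2$. By (3), $\sum_{i\in\mathcal I}R_i\le2\gamma^2\Lambda$, which gives the bound. ∎

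**Pioneers.** The *pioneer* of a cell is the earliest point of $A'$ whose foot lies in that cell, if there is one. Let $g(x)$ be the distance from $x$ to its nearest earlier point. The *price* of a pioneer $x\notin A$ is $g(x)$ plus the length of its cell.

**Claim 3.** *The prices sum to at most $(3+4\ln k)\Lambda$.*

*Proof.* The cell lengths contribute at most $\Lambda$. Let $\Lambda_\sigma$ be $|\sigma|$ plus the length of the twigs hanging from the cells of $\sigma$, so that $\sum_\sigma\Lambda_\sigma=\Lambda$. Let $P_\sigma$ be the set of pioneers of these cells that lie outside $A$. It has at most $k^2$ points, and they lie on a tree of length $\Lambda_\sigma$.

Root the trunk at a point of $A$. The earliest point of $P_\sigma$ has $g$-value at most $\Lambda_\sigma$ plus the distance from the lower endpoint of $\sigma$ to $A$. These lower endpoints are distinct, and each one outside $A$ has at least two children. From each such vertex, go to its second child, and then follow first children down to a leaf, which lies in $A$. These paths are edge-disjoint. Hence the earliest points contribute at most $2\Lambda$ in total.

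For the other points of $P_\sigma$ we use the standard analysis of greedy Steiner trees. Let $g_j$ be the $j$-th largest of their $g$-values. The $j$ points with the largest values, together with the earliest point, are pairwise at distance at least $g_j$. They have a tour of length at most $2\Lambda_\sigma$, so $g_j\le2\Lambda_\sigma/(j+1)$. Summing over $j<k^2$ gives at most $4\Lambda_\sigma\ln k$. ∎

### C.2 Proof of Lemma 4

Fix an epoch whose opening and closing rebuilds both lie in the window. Consider the state just before the closing rebuild. We have $A\subseteq B\subseteq A'$. By (1), (3) and Invariant 1,
$$(1-\gamma^2)\Lambda\le c(H)\le6\Lambda.\tag{6}$$
Let $\Pi$ be the total price of the pioneers that arrive during this epoch. We will show that $\Pi\ge\gamma\Lambda$. By Claim 3, this proves the lemma.

A base edge $e$ is *local* to a segment $\sigma$ if $d(e)<R_\sigma/4$ and one of its endpoints has its foot in a safe cell of $\sigma$. Every point on the spine of $e$ is then at distance less than $R_\sigma/2$ from that endpoint. By the definition of a safe cell, all these points have their feet in the interior of $\sigma$. Let $I_e$ be the closed interval between the feet of the endpoints of $e$.

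A safe cell is *loose* if it contains the foot of a base point but is not contained in the union of the intervals $I_e$ of local edges.

**Claim 4.** *The loose cells have total length at most $103\gamma\Lambda$.*

*Proof.* Let $C_1,\dots,C_m$ be the loose cells of $\sigma$ in order. Choose a location $z_i\in C_i$ that lies in no $I_e$. For even $i<m$, consider the open interval $(z_{i-1},z_{i+1})$. These intervals are disjoint, and there are at least $(m-2)/2$ of them.

Suppose that one of them contains no unsafe cell. Then every cell that it meets is safe. It contains the foot of a base point, but no foot of a point of $A$. So some base edge $e$ has exactly one endpoint whose foot lies in it. If $d(e)<R_\sigma/4$, then $e$ is local and $I_e$ contains $z_{i-1}$ or $z_{i+1}$, which is impossible. Hence the cell length $\gamma R_\sigma$ is at most $4\gamma\,d(e)$.

Over all segments, each base edge is used in this way at most twice, once per endpoint. By Claim 2 and (6), the loose cells have total length at most
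$$2\gamma^2\Lambda+2\cdot3\gamma\Lambda+2\cdot2\cdot4\gamma\,c(H)\le103\gamma\Lambda.\qquad∎$$

**Claim 5.** *Let $e=(u,v)$ be a local edge such that $I=I_e$ is contained in no noisy interval. There is a union $Y_e$ of closed subintervals of $I$, of length at most $10\gamma|I|+18\nu(I)/\gamma$, such that $Y_e$ and the twigs connect every blocked point with foot in $I$ to an anchor.*

*Proof.* Write $D=d(e)$ and $h=h_e$. Since $I$ is not noisy, $|I|>0$ and $\nu(I)<\gamma|I|$. Orient $I$ so that $\hat u<\hat v$. By (5),
$$(1-\gamma)|I|<D<(1+\gamma)|I|.$$

We first show that every inner point $p$ of the spine has its foot in $I$. Invariant 2 gives
$$d(u,p)\le(1-3\gamma)D\quad\text{and}\quad d(p,v)\le(1+\gamma)(D-h(p))\le(1+\gamma)(1-3\gamma)D.$$
Since $(1+\gamma)^2(1-3\gamma)\le1-\gamma$, both distances are less than $(1-\gamma)|I|$. If $\hat p<\hat u$, then $[\hat p,\hat v]$ contains $I$ and so is not noisy. Then (5) gives $d(p,v)>(1-\gamma)|I|$, a contradiction. The case $\hat p>\hat v$ is excluded in the same way, using $d(u,p)$.

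Let $Y_e$ consist of the first and last pieces of $I$ of length $5\gamma|I|$, together with all intervals $J\subseteq I$ between vertices that satisfy $\nu_u(J)\ge\gamma|J|/3$. We have $h(\hat v)-h(\hat u)\ge D-\mathrm{tw}(I)$. So by (5),
$$\nu_u(I)\le|I|-D+2\,\mathrm{tw}(I)\le3\nu(I).$$
Observation 1 now gives the stated bound on the length of $Y_e$.

Let $x$ be blocked, with $\hat x\in I$. Suppose first that $x$ violates the bounds of Invariant 2(b). Then $h(x)<4\gamma|I|$ or $h(x)>(1-4\gamma)|I|$. By (5), $h(x)$ differs from $|\hat x-\hat u|$ by less than $\gamma|I|$. So $\hat x$ lies in the first or last piece, and $x$ is connected to $u$ or $v$.

Otherwise, consider the spine at the arrival of $x$. It has consecutive points $p,q$ with $\hat p\le\hat x\le\hat q$. The point $x$ could not be placed between them. So for $(y,y')=(p,x)$ or $(y,y')=(x,q)$,
$$d(y,y')>(1+\gamma)\big(h(y')-h(y)\big).$$
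Put $J=[\hat y,\hat y']\subseteq I$. By (4) with $o=u$,
$$|J|+\nu_u(J)>(1+\gamma)\big(|J|-\nu_u(J)\big).$$
Hence $\nu_u(J)\ge\gamma|J|/3$. So $J\subseteq Y_e$, and $x$ is connected to $p$ or $q$. ∎

By Observation 1, choose a set $\mathcal E$ of local edges whose intervals have the same union as those of all local edges and cover no location more than twice. Let $G$ be the union of the following parts, where cells are taken with their boundary points.

| Part | Length at most |
|---|---|
| Twigs | $\gamma\Lambda$ |
| Noisy intervals | $2\gamma\Lambda$ |
| Unsafe cells | $3\gamma\Lambda$ |
| Loose cells | $103\gamma\Lambda$ |
| $Y_e$, for each $e\in\mathcal E$ to which Claim 5 applies | $20\gamma\Lambda+36\gamma\Lambda$ |
| For each pioneer arriving in the epoch, its cell and the edge to its nearest earlier point | $\Pi$ |

Discard the trunk edges that are only partly covered, which does not affect connectivity between vertices. Then $G$ is a graph with $c(G)\le165\gamma\Lambda+\Pi$.

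Let $x$ be blocked, and consider the cell that contains $\hat x$.

*Case 1: the cell is unsafe, is loose, or contains no foot of a base point.* Then the cell is one of the parts above. If $x$ is its pioneer, then $G$ contains the edge from $x$ to an earlier point. Otherwise $G$ connects $x$ to the pioneer, which is an earlier point.

*Case 2: any other cell.* Then $\hat x\in I_e$ for some $e\in\mathcal E$. If $I_e$ lies in a noisy interval, then $G$ connects $x$ to an endpoint of $e$. Otherwise Claim 5 connects $x$ to an anchor.

By induction on the arrival order, $G$ connects every blocked point to an anchor. Invariant 4 has just failed, so (6) and Claim 1 give
$$699\gamma\Lambda\le700\gamma\,c(H)<c(F)\le660\gamma\Lambda+4\Pi.$$
Hence $\Pi\ge\gamma\Lambda$. This proves Lemma 4, and with it Lemma 2. ∎

## D Proof of Lemma 3

Put $\tau_i=a^3w_i$ and $C=\mathbb E\,c(T)$. We may assume that $C\le K$. An edge *crosses* $z\in[0,1]$ if it crosses the vertical line at $z$. We ignore the finitely many $z$ that are abscissas of points.

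Let $m_i(z)$ be the number of edges of $T$ with length in $[\tau_{i-1},\tau_i)$ that cross $z$. Then
$$c(T)\ge\sum_{i=1}^K\int_0^1m_i(z)\,dz.\tag{7}$$

Fix $i$, and define three functions of $z$:

- $\alpha(z)$ is the parity of the number of edges of $T_i$ shorter than $\tau_{i-1}$ that cross $z$.
- $\beta(z)$ is the parity of the number of edges of $T$ of length at least $\tau_i$ that cross $z$.
- $\xi(z)$ is $1$ if the type-$i$ slot of $z$ is selected, and $-1$ otherwise.

**Parity.** The tour $T$ crosses each $z$ an even number of times. So $m_i(z)\equiv\alpha(z)+\beta(z)\pmod2$, unless $z$ is crossed by an edge of $T\triangle T_i$ shorter than $\tau_{i-1}$. The set $X_1$ of such exceptions has expected measure at most $\tau_{i-1}QN_i/a^4=1/a$.

**Coverage.** Let $X_2$ be the set of $z$ with $\xi(z)=1$ and $m_i(z)=0$. Consider the gaps between consecutive points of $P_i$ in a selected slot. Each has length $w_i/a^2\ge\tau_{i-1}$. In each gap that meets $X_2$, mark one location of $X_2$. The points of $P_i$ between two consecutive marks of the same slot form a *group*.

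Some edge of $T$ leaves each group. If this edge ends in $P_i$, then it crosses a mark and has length at least $\tau_{i-1}$, so its length is at least $\tau_i$. If it ends in another batch, then the difference in height makes its length at least $w_i/(2a)$. In both cases its length is at least $w_i/(2a)$.

Each edge serves at most two groups, so there are at most $4a\,c(T)/w_i$ groups. A slot has at most one more marked gap than it has groups, and it has two half-gaps at its ends. Therefore
$$|X_2|\le\Big(2N_i+\frac{4a\,c(T)}{w_i}\Big)\frac{w_i}{a^2}=\frac2{a^2}+\frac{4c(T)}a .$$

Outside $X_1\cup X_2$ we have
$$m_i(z)\ge1+\xi(z)\,\mathbf 1[\alpha(z)=\beta(z)].\tag{8}$$
Indeed, if $\alpha(z)\ne\beta(z)$, then $m_i(z)$ is odd. If $\alpha(z)=\beta(z)$ and $\xi(z)=1$, then $m_i(z)$ is even and positive. In the remaining case the right side is zero.

**Cancellation.** Divide the slots into $N_i/a^2$ *blocks* of $a^2$ consecutive slots. The function $\beta$ changes value at most $2c(T)/\tau_i$ times. So the blocks on which it is not constant have total length at most $2c(T)/a$.

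For a block $L$ and $b\in\{0,1\}$, let $W_{L,b}=\int_L\xi\,\mathbf 1[\alpha=b]$. Conditioned on $T_i$, this is a sum of $a^2$ independent uniform signs with weights at most $w_i$. Its second moment is at most $a^2w_i^2$, so $\mathbb E|W_{L,b}|\le aw_i$. It follows that
$$\mathbb E\int_0^1\xi\,\mathbf 1[\alpha=\beta]\ge-\sum_{L,b}\mathbb E|W_{L,b}|-\frac{2C}a\ge-\frac{2+2C}a .$$

The right side of (8) is never larger than 2. Integrating (8) and subtracting the exceptional sets gives
$$\mathbb E\int_0^1m_i\ge1-\frac{2+2C}a-2\Big(\frac1a+\frac2{a^2}+\frac{4C}a\Big)\ge1-\frac{8+10C}a\ge1-\frac1K .$$
Summing over $i$ and using (7), we obtain $C\ge K-1$. ∎
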